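\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A Short Proof of the Prioritized Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin, Filtser and Neiman proved that a metric space with a priority ranking
$(x_1,\dots,x_n)$ embeds into every $\ell_p$ so that pairs containing $x_j$ have
distortion $O(\log^{4+\epsilon}j)$, and the image of $x_j$ is supported on the
first $O(\log^4j)$ coordinates.

We give a short proof that needs only the triangle inequality, fair coins and a
union bound. It also yields better parameters. The number of coordinates drops
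to $O(\log^2j)$, and the distortion to
$O(\log j\cdot(\log j\cdot\log\log j)^{2/p})$, which is $O(\log j)$ for
$\ell_\infty$.
\end{abstract}

\section{Introduction}

By Bourgain's theorem \cite{Bou85}, in the form given by Linial, London and
Rabinovich \cite{LLR95}, every $n$-point metric embeds into
$\ell_p^{O(\log^2n)}$ with distortion $O(\log n)$. Both parameters depend on
$n$, even for the few points that a user may care about most. Elkin, Filtser and
Neiman \cite{EFN15} proposed to rank the points in advance as $x_1,\dots,x_n$,
and to ask that the guarantees for $x_j$ depend on $j$ instead.

Their paper has results of this kind for trees, distance oracles, labels, routing
and normed spaces. Our subject is its main embedding theorem, which prioritizes
distortion and dimension {\em at the same time} and has the most intricate proof
in the paper \cite[Theorem 15]{EFN15}. It states that for every $p\in[1,\infty]$
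and fixed $\epsilon>0$, every ranked $n$-point metric embeds into
$\ell_p^{O(\log^2n)}$ with prioritized distortion $O(\log^{4+\epsilon}j)$ and
prioritized dimension $O(\log^4j)$. (Section~\ref{sec:prelim} has the
definitions.) We do not treat their other results.

Later work improved on this theorem in restricted directions. When the dimension
is not prioritized, Bartal, Filtser and Neiman \cite{BFN19} achieved the optimal
Euclidean distortion $O(\log j)$. For Euclidean inputs, and a weaker notion of
prioritized distortion, Mahabadi et al.\ \cite{MMMR18} achieved distortion
$O(\log\log j)$ and dimension $O(\log^{3+\epsilon}j)$. For the target
$\ell_\infty$, Elkin and Neiman \cite{EN20} gave tradeoffs in which the dimension
still depends on $n$, and Filtser, Gottlieb and Krauthgamer \cite{FGK20} gave
tradeoffs in which it is polynomial in $j$, such as distortion $O(\log j)$ with
dimension $O(j)$. None of these implies the theorem, and we know of no earlier
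proof of it besides the original one.

In this paper we prove the theorem from scratch, for all $p$ and with smaller
exponents. The prioritized dimension is $O(\log^2j)$. The prioritized distortion
is $O(\log j)$ in $\ell_\infty$, $O(\log^2j\cdot\log\log j)$ in $\ell_2$, and
$O(\log^3j\cdot(\log\log j)^2)$ in $\ell_1$. No outside result is used, not even
Bourgain's theorem.

\subsection{Overview of Techniques}

\paragraph{The embedding.}
We keep the outline of \cite{EFN15}. Coordinates are distances to sets, and they
come in blocks that serve longer and longer prefixes of the ranking. The previous
prefix is inserted into every set of a block, so that its points receive zeros
there. One further coordinate per block lets us replace an arbitrary point by its
nearest neighbor in the prefix (see also \cite{EFN17}), and the blocks are
combined with summable weights.

The difficulty lies in the insertion. A set $Z$ from Bourgain's embedding
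separates $u$ from $v$ in the sense that $|d(u,Z)-d(v,Z)|$ is large. Inserting a
prefix $P$ caps the two distances at $d(u,P)$ and $d(v,P)$, which may erase their
difference. The proof in \cite{EFN15} therefore redoes Bourgain's analysis for a
truncated distance, and follows it by a three-case argument. It loses a
logarithmic factor in each block, and controls the product of these losses with
prefixes of triply exponential size.

We use instead a set $Z$ that {\em contains} $u$ and is far from $v$. After the
insertion, the coordinate of $u$ is still $0$, and that of $v$ is exactly
$\min\{d(v,Z),d(v,P)\}$. So either the separation is intact, or $v$ is close to
$P$ and induction applies. The loss per block is now the constant $4$.

\paragraph{The sets.}
Sets with this property are known as {\em zero sets}. At a single distance scale
they go back to Rao \cite{Rao99} and to Arora, Lee and Naor \cite{ALN08}. The
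measured descent of Krauthgamer et al.\ \cite{KLMN05} builds sets with a closely
related guarantee at all scales, by gluing padded decompositions. Thus we claim
no novelty for the statement of Lemma~\ref{lem:zero} below. Our contribution is
its use here, and a direct proof that involves no scales, decompositions, ball
counting or concentration bounds.

That proof takes the nested random samples of Thorup and Zwick \cite{TZ05}, and
forms a zero set from the points whose nearest sample survives the next round.
Bounding the growth of distances round by round is in the spirit of \cite{TZ05}
and of Matou\v{s}ek \cite{Mat96}. The final repetition is as in \cite{LLR95}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:embed} derives the
theorem from one lemma, which is proved in Section~\ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a metric space whose $n\ge2$ points are ranked as $x_1,\dots,x_n$.
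For $S\subseteq X$ write $d(x,S)=\min_{s\in S}d(x,s)$, with
$d(x,\emptyset)=\infty$. If $S\ne\emptyset$, the triangle inequality gives
\begin{equation}\label{eq:lip}
|d(x,S)-d(y,S)|\le d(x,y)~.
\end{equation}

A map $f:X\to\ell_p$ is {\em non-expansive} if $\|f(x)-f(y)\|_p\le d(x,y)$ for all
$x,y$. Such a map has {\em prioritized distortion} $\alpha(j)$ if
$\|f(x_j)-f(y)\|_p\ge d(x_j,y)/\alpha(j)$ for every $j$ and every $y\in X$. It has
{\em prioritized dimension} $\beta(j)$ if $f(x_j)$ vanishes outside the first
$\beta(j)$ coordinates.

Logarithms are in base 2, and $1/\infty=0$. Inside $O(\cdot)$, the quantities
$\log j$ and $\log\log j$ are taken to be at least 1.

\section{Embedding with Prioritized Distortion and Dimension}\label{sec:embed}

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$. Every ranked $n$-point metric space has a non-expansive
embedding into $\ell_p^{O(\log^2n)}$ with prioritized distortion
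$O\big(\log j\cdot(\log j\cdot\log\log j)^{2/p}\big)$ and prioritized dimension
$O(\log^2j)$. The implied constants are absolute.
\end{theorem}

Since $p\ge1$, this distortion is $O(\log^3j\cdot(\log\log j)^2)$, and we recover
\cite[Theorem 15]{EFN15} in full.

\begin{corollary}
For all $p\in[1,\infty]$ and $\epsilon>0$, every ranked $n$-point metric space
embeds into $\ell_p^{O(\log^2n)}$ with prioritized distortion
$O(\log^{4+\epsilon}j)$ and prioritized dimension $O(\log^4j)$.
\end{corollary}

\paragraph{Proof overview.}
We apply the following lemma to prefixes $P_0\subseteq P_1\subseteq\cdots$ of the
ranking. For a pair containing a point of $P_i$, we first move the other point
into $P_i$. Then either the lemma separates the pair, or we move one point into
$P_{i-1}$. Each move at most doubles the distortion, so we let $\log|P_i|$ grow by
a factor of about 4 per level.

\begin{lemma}\label{lem:zero}
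Let $t\ge1$ be an integer, and let $(Y,d)$ be a metric space with $|Y|\le2^t$.
There is a family $\cZ$ of at most $5t(t+1)$ subsets of $Y$ such that for all
distinct $u,v\in Y$, some $Z\in\cZ$ contains one of $u,v$ and is at distance at
least $d(u,v)/(4t+4)$ from the other.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_i=\{x_j:\log j<4^i\}$, so that $P_0=\{x_1\}$, and let $I$ be the first
index with $P_I=X$. For $1\le i\le I$, let $\cZ_i$ be the family given by
Lemma~\ref{lem:zero} for $Y=P_i$ and $t=4^i$. Define the blocks
\[
\cF_0=\{P_0\}~,\qquad \cF_i=\{P_i\}\cup\{Z\cup P_{i-1}:Z\in\cZ_i\}~.
\]
All of these sets are nonempty, and $|\cF_i|\le7\cdot16^i$. The embedding is
\[
f(x)=\bigoplus_{i=0}^{I}\ \bigoplus_{S\in\cF_i}w_i\cdot d(x,S)~,
\qquad\text{where}\quad w_i=\big(7\cdot16^i(i+1)(i+2)\big)^{-1/p}~.
\]
It is non-expansive by \eqref{eq:lip}, since $w_i=1$ when $p=\infty$, and
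otherwise $\sum_i|\cF_i|w_i^p\le\sum_{i\ge0}\frac1{(i+1)(i+2)}=1$.

Call the first $i$ with $x_j\in P_i$ the {\em level} of $x_j$. The point $x_1$ has
level 0, and for $j\ge2$ the level satisfies $4^i\le4\log j$.

\paragraph{Dimension.}
A point $x_j$ of level $i$ belongs to every set of every block after $\cF_i$. So
$f(x_j)$ is supported on the first $\sum_{h\le i}|\cF_h|\le8\cdot16^i=O(\log^2j)$
coordinates. As $x_n$ has level $I$, the total number of coordinates is
$O(\log^2n)$.

\paragraph{Distortion.}
Let $\delta_i(x,y)$ be the maximum of $|d(x,S)-d(y,S)|$ over
$S\in\cF_0\cup\dots\cup\cF_i$. Then $\delta_i$ satisfies the triangle inequality,
and $\delta_0\le\delta_1\le\dots\le\delta_I\le d$. We show by induction on $i$ that
\begin{equation}\label{eq:claim}
d(x,y)\le(4^{i+2}-1)\cdot\delta_i(x,y)\qquad\text{for all }x\in P_i,\ y\in X~.
\end{equation}
The case $i=0$ holds because $\delta_0(x_1,y)=d(x_1,y)$. Let $i\ge1$, and write
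$\delta=\delta_i$. For $L\ge1$, call a pair $\{u,v\}$ {\em $L$-good} if
$d(u,v)\le(L-1)\delta(u,v)$. We will twice use the following rule:
\begin{equation}\label{eq:move}
\text{if $\{u,v'\}$ is $L$-good and $d(v,v')\le\delta(u,v)$, then $\{u,v\}$ is $2L$-good.}
\end{equation}
Indeed, $\delta(u,v')\le\delta(u,v)+d(v,v')\le2\delta(u,v)$, and hence
$d(u,v)\le d(u,v')+d(v',v)\le(2L-1)\delta(u,v)$.

Put $K=4^{i+1}$. By the induction hypothesis, every pair with a point in $P_{i-1}$
is $K$-good. We claim that every pair $u,v\in P_i$ is $2K$-good. We may assume
$u\ne v$, and by Lemma~\ref{lem:zero} we may name the two points so that some
$Z\in\cZ_i$ has $u\in Z$ and $d(v,Z)\ge d(u,v)/(K+4)$. The set $Z\cup P_{i-1}$
contains $u$, so
\[
\delta(u,v)\ge d(v,Z\cup P_{i-1})\ge\min\left\{\frac{d(u,v)}{K+4},\ d(v,P_{i-1})\right\}~.
\]
If the first term is the minimum, the claim holds because $K+4\le2K-1$. Otherwise
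some $v'\in P_{i-1}$ has $d(v,v')\le\delta(u,v)$, and the claim follows from
\eqref{eq:move}.

Now take $x\in P_i$ and $y\in X$. Since $P_i\in\cF_i$, we have
$\delta(x,y)\ge d(y,P_i)$, so some $y'\in P_i$ has $d(y,y')\le\delta(x,y)$. The
pair $\{x,y'\}$ is $2K$-good, so $\{x,y\}$ is $4K$-good by \eqref{eq:move}. This
proves \eqref{eq:claim}.

Finally, let $x_j$ have level $i$. The weights are non-increasing, so
$\|f(x_j)-f(y)\|_p\ge w_i\cdot\delta_i(x_j,y)$ for every $y$. By \eqref{eq:claim}
and $4^i=O(\log j)$, the distortion of this pair is at most
\[
4^{i+2}/w_i=O\big(\log j\cdot(\log j\cdot\log\log j)^{2/p}\big)~.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:zero}}\label{sec:zero}

Let $A_0=Y$. In step $k=0,1,\dots,t$, form $A_{k+1}$ by keeping each point of
$A_k$ according to an independent fair coin, and set
\[
Z_k=\{z\in Y:\text{some point of $A_k$ nearest to $z$ lies in $A_{k+1}$}\}~.
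\]
Every $z\in Z_k$ has $d(z,A_{k+1})=d(z,A_k)$. Hence for all $y\in Y$ and
$z\in Z_k$,
\begin{equation}\label{eq:gap}
d(y,A_{k+1})\le d(y,z)+d(z,A_k)\le d(y,A_k)+2d(y,z)~.
\end{equation}

Fix distinct $u,v\in Y$, and let $\rho=d(u,v)/(2t+2)$. Say that a point $y$
{\em jumps} in step $k$ if $d(y,A_{k+1})>d(y,A_k)+\rho$. By \eqref{eq:gap}, such a
point has $d(y,Z_k)>\rho/2$. Say that step $k$ {\em succeeds} if one of $u,v$ jumps
in it and the other lies in $Z_k$. In this case $Z_k$ is the required set for
$u,v$. We show that some step succeeds with probability at least $1/4$.

Let $T$ be the first step in which $u$ or $v$ jumps, with $T=\infty$ if there is
none. If $A_{t+1}=\emptyset$, then both jump in the step that empties the sample.
Therefore
\[
\Pr[T\le t]\ge1-|Y|\cdot2^{-(t+1)}\ge1/2~.
\]

Fix $k\le t$, and condition on any outcome of $A_0,\dots,A_k$ for which $T\ge k$.
Neither point has jumped yet, so $d(u,A_k)\le k\rho$ and $d(v,A_k)\le k\rho$.
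Whether $v$ jumps in step $k$ depends only on the coins of points within distance
$(k+1)\rho$ of $v$. Let $a$ be a point of $A_k$ nearest to $u$. It is not one of
those points, because
\[
d(v,a)\ge d(u,v)-k\rho=(2t+2-k)\rho>(k+1)\rho~.
\]
If $a$ is kept then $u\in Z_k$. So in step $k$, under our conditioning,
\[
\Pr[v\text{ jumps and }u\in Z_k]\ge\tfrac12\Pr[v\text{ jumps}]~,
\]
and likewise with $u$ and $v$ exchanged. The two events on the left are disjoint,
since a point of $Z_k$ does not jump in step $k$. Adding the two inequalities and
averaging over the conditioning, we get
$\Pr[T=k\text{ and step $k$ succeeds}]\ge\frac12\Pr[T=k]$. Summing over $k$, some
step succeeds with probability at least $\frac12\Pr[T\le t]\ge\frac14$.

Run the process $5t$ times independently, and let $\cZ$ consist of all the sets
$Z_k$ produced. There are at most $5t(t+1)$ of them. A given pair has no successful
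step in any run with probability at most $(3/4)^{5t}<4^{-t}$, and there are fewer
than $4^t/2$ pairs. Thus $\cZ$ serves all pairs with probability more than $1/2$.
\qed

\end{document}
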